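\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ra}{\rightarrow}
\newcommand{\dd}{\mathbf{d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Deformations of automorphisms]{Deformations of automorphisms: topological, differentiable and deformation types on a single surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In their work on extended Burniat surfaces \cite{BC}, Bauer and Catanese found a connected family of canonical models with an action of $G=(\ZZ/2\ZZ)^2$ whose minimal models $(S,G)$ fall into several deformation types. In their examples the types are told apart by the fixed loci, hence by topology.

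Behind this lies a general question: once the deformation class of $S$ is fixed, what determines the deformation type of an action on $S$? For curves the topological type of the action does (see \cite{isogenous}). In the present article we show that for surfaces of general type neither the topological nor the differentiable type suffices, whatever the group. More precisely:

\begin{enumerate}
\item We construct, on one surface, arbitrarily many differentiably conjugate actions no two of which are deformation equivalent.
\item We construct, on one surface, arbitrarily many topologically conjugate actions no two of which are differentiably conjugate.
\item We show that the second phenomenon is already produced by the local mechanism at a node described in \cite{BC}.
\end{enumerate}

All actions are faithful and, unless otherwise stated, holomorphic. Two actions are {\em topologically}, resp.\ {\em differentiably, conjugate} if there is an equivariant homeomorphism, resp.\ diffeomorphism, between them. {\em Deformation equivalence} is generated by smooth proper families over a disc with a fibrewise $G$-action. Our assertions of inequivalence remain true if one allows composition with automorphisms of $G$.

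The main results are the following.

\begin{theo}\label{main1}
Let $G\neq 1$ be a finite group and let $N\geq 2$. There is a minimal surface of general type $S$ with $N$ actions of $G$ such that

1) any two of them are conjugate by a diffeomorphism of $S$ preserving the orientation and the canonical class;

2) no two of them are deformation equivalent.

If $G$ is a subgroup of $PGL(2,\CC)$, for instance if $G$ is cyclic, then $S$ can be taken simply connected.
\end{theo}

Thus the moduli space of pairs $(S,G)$ of a fixed differentiable type can have arbitrarily many connected components whose images in the moduli space of surfaces all contain one point.

\begin{theo}\label{main2}
Let $G\neq 1$ be a finite group and let $N\geq 2$. There is a simply connected surface $S$ with ample canonical divisor carrying $N$ actions of $G$ which are topologically conjugate, but pairwise not differentiably conjugate.
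\end{theo}

\begin{theo}\label{main3}
For each $N\geq 2$ there is a simply connected minimal surface of general type $S$, with nodal canonical model $X$, having involutions $\sigma_1,\dots,\sigma_N$ such that

1) the pairs $(X,\sigma_i)$ belong to one connected family of canonical models with an involution;

2) the pairs $(S,\sigma_i)$ are topologically conjugate, but pairwise not differentiably conjugate.
\end{theo}

Let us recall the closest earlier results. Diffeomorphic surfaces which are not deformation equivalent were first found by Manetti \cite{manetti}. Further examples are in \cite{KK}, and simply connected ones are due to Catanese and Wajnryb \cite{CW}. There the obstruction lies in the surfaces themselves, whereas in theorem \ref{main1} it has to come from the action alone. Smooth actions on $4$-manifolds which are topologically but not differentiably conjugate were constructed by Ue \cite{ue} and, for cyclic groups on irreducible manifolds, by Fintushel, Stern and Sunukjian \cite{FSS}. These are obtained by cut and paste operations, and we know of no earlier examples of holomorphic actions on one surface.

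Theorem \ref{main1} rests on the equation $3x+y\equiv \mathfrak d$ on a curve of genus $2$. It has finitely many solutions $(x,y)$, and for suitable $\mathfrak d$ the point $x$ is a Weierstrass point for some of them only. Holomorphically one cannot pass from one kind of solution to the other. With $C^\infty$ sections one can, because the zero $y$ is simple. We build this equation into the branch locus of the action.

Some of the ideas are borrowed. The use of linear equivalences on curves in a branch locus to separate components goes back to \cite{manetti}, and the encoding of a configuration in a branched cover is in the spirit of \cite{manetti} and \cite{murphy}. Theorems \ref{main2} and \ref{main3} use an equivariant version of the divisibility of the canonical class (cf.\ \cite{salvetti}), and a device of Kresch and Vistoli \cite{KV} for removing fixed points.

Two things are not achieved here. For arbitrary $G$ the surface in theorem \ref{main1} is not simply connected. Moreover, our results concern conjugacy and not isotopy, so they do not decide whether a nontrivial automorphism of a surface of general type can be smoothly isotopic to the identity.

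\medskip
The paper is organized as follows. Section 1 defines the surfaces of theorem \ref{main1}, and section 2 contains the local calculations. In section 3 we prove that the actions are differentiably conjugate, and in section 4 we calculate the fundamental group. Section 5 introduces the invariant which separates the deformation types. Section 6 gives a criterion for topological conjugacy, from which theorems \ref{main2} and \ref{main3} are derived in sections 7 and 8.

\section{Definition of the surfaces}

We write $\equiv$ for linear equivalence.

\begin{lemma}\label{curve}
There is a curve of genus $2$ with four distinct points $x^0,y^0,x^1,y^1$ such that $x^0,y^0$ are Weierstrass points, $x^1$ is not, and
$$3x^0+y^0\equiv 3x^1+y^1.$$
\end{lemma}

\begin{proof}
Take $\zeta^2=\xi^2+\xi(\xi-1)^3(\xi-a)$ with $a$ general. Let $x^0$ be the point at infinity, $y^0=(0,0)$, $x^1=(1,1)$ and $y^1=(a,a)$. The divisor of $\zeta-\xi$ is $y^0+3x^1+y^1-5x^0$, and $2x^0\equiv 2y^0$.
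\end{proof}

Observe that $3x^0+y^0-2K\equiv y^0-x^0$ has order exactly $2$.

Fix $G$ and $N$. By Riemann's existence theorem there is a connected $G$-cover $C\ra\PP^1$, branched exactly over some points $\lambda_1,\dots,\lambda_k\in\CC$. If $G\subset PGL(2,\CC)$ we take $C=\PP^1$. Let $\hol_C(1)$ be the pull back of $\hol_{\PP^1}(1)$, with its invariant sections $u_0,u_1$, and set
$$\Phi:=\prod_j(u_1-\lambda_ju_0),\qquad \psi(z):=\prod_j(z-\lambda_j).$$

\begin{rem}\label{quad}
We shall meet the singularities $w^r=f$, where $r$ is a ramification index of $C\ra\PP^1$ and the plane curve germ $f=0$ has a node or an ordinary quadruple point. In the first case this is an $A_{r-1}$ singularity.

In both cases a resolution is obtained by blowing up the origin of the plane, normalizing, and resolving cyclic quotient singularities. This works in families, and the exceptional configuration depends only on $r$ and on the multiplicity of $f$. The pull back of the exceptional line $E$ is supported on the whole configuration.

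Write the canonical divisor of the minimal resolution as $\pi^*K-Z$. We fix an integer $c\geq1$ such that, in all these cases, the pull back of $Z$ is at most $c$ times the pull back of $E$.
\end{rem}

\begin{lemma}\label{Q}
There is a smooth rational surface $Q$ containing disjoint copies $\Ga_{ij}$ $(i\in\ZZ/N\ZZ,\ 1\leq j\leq N)$ of the curve of lemma \ref{curve} with the following properties, where $\Ga_i:=\sum_j\Ga_{ij}$ and $\Ga:=\sum_i\Ga_i$.
\begin{enumerate}
\item $\Ga_{ij}^2\leq -c-13$.
\item Through each of the points $x^0,y^0$ of each $\Ga_{ij}$ passes a $(-1)$-curve having intersection number $1$ with $\Ga$.
\item There is a birational morphism of $Q$ onto a normal projective surface $\bar Q$ which contracts exactly the curves $\Ga_{ij}$.
\item An automorphism $\rho$ of $Q$ carries $\Ga_{ij}$, with its four points, to $\Ga_{i+1,j}$. It preserves the pull back $A$ of some ample class on $\bar Q$.
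\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ general projective images of a plane model of the curve, together with their translates under a projectivity $\rho$ of order $N$. Make them smooth and disjoint by equivariant blow ups, and then blow up the points $x^0,y^0$ on each.

Let $A_0$ be a large multiple of an invariant ample class, so that $A_0-\Ga$ is very ample and $H^1(A_0-\Ga)=0$. Choose a $\rho$-invariant reduced divisor in the series $|\hol_\Ga(A_0)|$ avoiding the marked points. Blow it up to obtain $Q$, and let $A$ be $A_0$ minus the new exceptional curves.

The system $|A|$ contains $\Ga$ plus the pull back of a very ample system, and it also has a member disjoint from $\Ga$. Hence it is base point free and contracts exactly $\Ga$. Property (1) holds if $A_0$ is large enough.
\end{proof}

\begin{rem}\label{sections}
Let $F$ be a line bundle of nonnegative degree on each $\Ga_{ij}$. For $m\geq1$ we have $H^1(\hol_\Ga(F-m\Ga))=0$. By the theorem on formal functions and Serre vanishing on $\bar Q$, it follows that $H^1(F+nA-\Ga)=0$ for $n\gg0$. Hence, for $n\gg0$, the system $|F+nA|$ cuts the complete series on $\Ga$. It is also very ample on $Q\setminus\Ga$.

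The same argument applies to the subsheaf of sections vanishing to order $3$ at one point $x$ of some of the $\Ga_{ij}$. Indeed, its graded pieces along such a curve are $\hol(F-m\Ga-\max(3-m,0)x)$, and they have degree $\geq3$ for $m\geq1$.
\end{rem}

By (2) there are line bundles $P_i^0$, $M_i^0$, permuted by $\rho$, which restrict to $3x^0+y^0$, resp.\ to $2x^0\equiv K_{\Ga_{ij}}$, on each $\Ga_{ij}$, and which are trivial on $\Ga_l$ for $l\neq i$. For $n'\gg n\gg0$ set
$$P_i:=P_i^0+3nA,\qquad M_i:=M_i^0+nA,\qquad L:=n'A.$$
We consider curves
\begin{gather*}
B_i^0=\{b_i=0\}\in|P_i-3\Ga_i|,\qquad \La_i,\La_i'\in|M_i|,\\
\La_i''\in|2P_i-4M_i|,\qquad \Theta_i\in|kL-\Ga_i-3P_i+2M_i|.
\end{gather*}
By remark \ref{sections} all these systems are base point free. Their general members are smooth, irreducible, of genus $>2$ and of large self intersection, and they are disjoint from $\Ga_l$ for $l\neq i$.

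Let $\gamma_i$ be an equation of $\Ga_i$, and $q_i$ an equation of $\La_i+\La_i'+\La_i''+\Theta_i$. For a section $s_i$ of $P_i$ and a number $\varepsilon\geq0$ we define a section of $kL$ by
$$f_i:=\gamma_i\,q_i\,(\gamma_i^3b_i+\varepsilon s_i).$$
We write $B_i:=\{\gamma_i^3b_i+\varepsilon s_i=0\}$ and $D_i:=\{f_i=0\}$. The reduced zero set of $f_i$ for $\varepsilon=0$ is denoted by $D_i^0$.

\begin{defin}
Given $h_1,\dots,h_N\in H^0(L)$, let $V_i$ be the subset of the total space of $L\boxtimes\hol_C(-1)$ over $Q\times C$, with tautological section $v_i$, given by
$$v_iu_0=h_i,\qquad v_i^k\Phi=f_i.$$
Let $V:=V_1\times_Q\dots\times_QV_N$. The group $G^N$ acts on $V$, and $G_i$ denotes its $i$-th factor.
\end{defin}

\begin{rem}\label{local}
1) Where $h_i\neq0$, $V_i\ra Q$ is the pull back of the composition $C\ra\PP^1\stackrel{\psi}{\ra}\PP^1$ by the function $f_i/h_i^k$. Where this function is small, $V_i$ is therefore a disjoint union of covers $w^r=f_i/h_i^k$. Where it is nonzero and is not a critical value of $\psi$, $V_i$ is unramified.

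2) Over a transversal common zero of $f_i$ and $h_i$, $V_i$ is smooth and contains a copy of $C$, given by $v_i=0$.

3) Setting $z=v_iu_1$, we see that $V_i/G$ is the blow up, at the smooth points $z=h_i=f_i=0$, of the hypersurface
$$Q_i:=\Big\{\prod_j(z-\lambda_jh_i)=f_i\Big\}$$
in the total space of $L$. The branch curve of $V_i\ra Q_i$ is the whole inverse image of $D_i$.
\end{rem}

\begin{defin}
The datum $\dd=(b_i,\La_i,\La_i',\La_i'',\Theta_i,h_i)_i$, including the choice of the equations $q_i$, is called {\em general} if:
\begin{enumerate}
\item the components of $\sum_i(D_i^0+\{h_i=0\})$ are smooth and cross normally; those other than the $\Ga_{ij}$ avoid the marked points; and no $h_i$ has a zero on $\Ga$;
\item for $\varepsilon=0$ and $l\neq i$, $V_l$ is unramified over $\Ga_i$, over the nodes of $D_i^0$, and over $D_i^0\cap\{h_i=0\}$;
\item for $\varepsilon=0$, the equations of $V$ have maximal rank outside the inverse image of $\Ga$ and of the nodes of the curves $D_i^0$.
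\end{enumerate}
\end{defin}

These conditions hold on a dense Zariski open set, in which $\dd$ will always be taken. For (2) it suffices to rescale the $h_l$. For (3), note that the variety $\{v_i^k\Phi=f_i\ \forall i\}$ is smooth over the set in question by (1). Now $V$ is a general section of it by $N$ members of the base point free system spanned by $H^0(L)$ and the $v_iu_0$, so Bertini's theorem applies.

\begin{defin}
A $C^\infty$ section $s_i$ of $P_i$ is called {\em good} if each $\Ga_{ij}$ contains two distinct points $x_{ij},y_{ij}$, which are not nodes of $D_i^0$, such that:
\begin{enumerate}
\item $s_i$ is holomorphic near these points and near the nodes of $D_i^0$;
\item $s_i$ vanishes to order $3$ at $x_{ij}$;
\item the restriction of $s_i$ to $\Ga_{ij}$ vanishes only at $x_{ij}$ and $y_{ij}$, with orders $3$ and $1$.
\end{enumerate}
\end{defin}

By lemma \ref{curve} and remark \ref{sections}, for every matrix $\mu=(\mu_{ij})$ with entries in $\{0,1\}$ there are {\em holomorphic} good sections $s=(s_1,\dots,s_N)$ with $(x_{ij},y_{ij})=(x^{\mu_{ij}},y^{\mu_{ij}})$. We say that they have {\em type} $\mu$.

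\section{Local calculations around the curves of genus 2}

\begin{prop}\label{smooth}
Let $\dd$ be general and $s$ good, and let $\varepsilon>0$ be small. Then $0$ is a regular value of $f_i$ outside finitely many points, near which $f_i$ is holomorphic. These are ordinary quadruple points at the $x_{ij}$, and nodes. The space $V$ is a manifold except over these points, where it has singularities $w^r=f_i$.

The bound on $\varepsilon$ is uniform along a compact path of data $(\dd,s)$.
\end{prop}

\begin{proof}
We drop the index $i$ and first study $B=\{\gamma^3b+\varepsilon s=0\}$ near $\Ga_i$.

Near a point where $\gamma=b=0$, the section $s$ is a holomorphic unit. In the coordinates $\gamma$ and $b':=b/s$, the curve $B$ is $\gamma^3b'=-\varepsilon$, which is smooth.

Along the rest of $\Ga_i$ the section $b$ is bounded away from $0$. Write $\varepsilon=\delta^3$, choose locally a coordinate $t$ along $\Ga_i$, and put $\gamma=\delta g$. Then $g$ is bounded on $B$, and the equation becomes
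$$g^3b(t,\delta g)+s(t,\delta g)=0.$$
For $\delta\ra0$ the left hand side converges, with all its derivatives, to $g^3b(t,0)+s(t,0)$. The zeros of this limit with $g\neq0$ are regular, as one sees by differentiating in $g$. So is the zero $(y_{ij},0)$, since $s(t,0)$ vanishes simply there.

At $(x_{ij},0)$ the equation is holomorphic and has order $3$ for every $\delta$. Its cubic term tends to $\alpha g^3+\beta t^3$ with $\alpha\beta\neq0$. So this point is an ordinary triple point, with branches transversal to $\Ga_i$, and it is the only singular point in a fixed neighbourhood.

Thus $B+\Ga_i$ has an ordinary quadruple point at $x_{ij}$ and a node at $y_{ij}$. Near a point where $\{q=0\}$ crosses $\Ga_i$, the curve $B$ is holomorphic and meets $\{q=0\}$ transversally in three points.

The assertion on $V$ near $\Ga_i$ now follows from remark \ref{local}, because the other factors $V_l$ are unramified there. Outside a neighbourhood of $\Ga$, the equations are a small perturbation of those for $\varepsilon=0$, and they are holomorphic near the nodes. There we conclude by the generality of $\dd$. All the estimates are uniform on compact families.
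\end{proof}

\begin{defin}
$S(\dd,s)$ is the closed oriented $4$-manifold, with its smooth $G^N$-action, obtained from $V$ by resolving the singular points minimally.
\end{defin}

By remark \ref{quad} and Ehresmann's theorem, its equivariant diffeomorphism type does not depend on the small number $\varepsilon$, and it is constant along paths of data $(\dd,s)$.

\begin{prop}\label{minimal}
Let $s$ be holomorphic. Then $S=S(\dd,s)$ is a minimal surface of general type. So is the minimal resolution $\bar Y$ of the fibre product over $Q$ of $Q_i$ and the $V_l$, $l\neq i$. In particular, $\bar Y$ is the minimal model of $S/G_i$.
\end{prop}

\begin{proof}
Connectedness is contained in the proof of proposition \ref{pi1} below. By adjunction, $K_V$ is the pull back of $K_Q+NkL$ plus, for each of the $N$ factors, the pull back of $K_C+\hol_C(1)$. The latter bundle has degree $\geq|G|-2\geq0$.

Let $E$ be the exceptional divisor of the blow up of $Q$ at the points $x_{ij}$. The class $K_Q-cE$ is positive on the components of $E$ and, by lemma \ref{Q}, on the strict transforms of the $\Ga_{ij}$. Hence it is ample over $\bar Q$, and $K_Q+L-cE$ is ample since $n'\gg0$.

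By remark \ref{quad}, the pull back of $K_S$ to a resolution dominating this blow up is the sum of a nef and big class and of an effective divisor which is exceptional over $V$. Therefore $K_S$ is big, and it is nonnegative on each curve not contracted in $V$. On the contracted curves it is nonnegative because the resolution is minimal.

On the smooth locus of $V$ the stabilizers in $G_i$ are generated by pseudoreflections. So, by remark \ref{local}, the second fibre product is singular only over the singular points of the $D_l$, $l\neq i$. Since $K_{Q_i}$ is the pull back of $K_Q+(k-1)L$, the same argument applies to $\bar Y$.
\end{proof}

\section{The actions are differentiably conjugate}

\begin{lemma}\label{path}
For fixed $\dd$, any two good sections of $P_i$ are joined by a path of good sections.
\end{lemma}

\begin{proof}
We first join the restrictions to $\Ga_{ij}$. Move the two zeros of the first section to those of the second, along a path $(x_\tau,y_\tau)$ of pairs of distinct points avoiding the nodes of $D_i^0$. The bundles $P_i(-3x_\tau-y_\tau)$ on $\Ga_{ij}$ are differentiably trivial. So we can carry the section along, keeping it holomorphic near its zeros and near the nodes.

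At the end it differs from the second section by a function $u\colon\Ga_{ij}\ra\CC^*$. Let $y$ run once more around a loop $\kappa$, with $x$ fixed. Since $y$ is a simple zero, the winding number of $u$ along any loop $\kappa'$ changes by the intersection number of $\kappa$ and $\kappa'$, up to a fixed sign. By Poincar\'e duality we can choose $\kappa$ so that $u$ has a logarithm. Then multiplication by $\exp(\tau\log u)$ completes the path.

Finally, the good extensions to $Q$ of a given section on $\Ga_i$ are defined by local convex conditions, and these can be satisfied locally in $Q\times[0,1]$. A partition of unity gives a path on $Q$ with the prescribed end points.
\end{proof}

\begin{prop}\label{conj}
For holomorphic $s$, the actions of $G_1,\dots,G_N$ on $S=S(\dd,s)$ are conjugate by diffeomorphisms preserving the orientation and the canonical class.
\end{prop}

\begin{proof}
The data $\dd$ vary in a connected set, and a holomorphic section of type $\mu$ is good for each of them. By lemma \ref{path}, the surfaces $S(\dd,s)$, for all types $\mu$, are therefore $G^N$-equivariantly diffeomorphic.

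On the other hand $\rho$ induces an isomorphism $S(\dd,s)\cong S(\rho_*\dd,\rho_*s)$ which carries the action of $G_i$ to that of $G_{i+1}$. Composing, we obtain an orientation preserving diffeomorphism of $S$ which conjugates each $G_i$ to $G_{i+1}$.

An orientation preserving diffeomorphism of a minimal surface of general type sends $K_S$ to $\pm K_S$ (\cite{FM}). Ours preserves the pull back of the class $L$, and $K_S\cdot L>0$. So the sign is $+$.
\end{proof}

\section{The fundamental group}

\begin{prop}\label{pi1}
For holomorphic $s$, the projection $S\ra C^N$ induces an isomorphism of fundamental groups.
\end{prop}

\begin{proof}
Let $U:=Q\setminus\bigcup D_i$. We use Nori's theorem (\cite{nori}, 3.27): if $D$ is a nodal curve whose components are smooth of positive self intersection, and if $D$ meets a curve $E'$ transversally, then the removal of $D$ from the complement of $E'$ extends the fundamental group by an abelian kernel.

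We apply it on the blow up of $Q$ at the $x_{ij}$. For $E'$ we take the total transform of $\Ga$, and for $D$ the strict transforms of the other components of the $D_i$. The strict transform of $B_i$ is smooth by section 2. It is connected, since it is obtained by joining $B_i^0$ to connected triple covers of the $\Ga_{ij}$, and its self intersection is $P_i^2-9N>0$. Moreover $Q\setminus\Ga$ is simply connected, by (2) of lemma \ref{Q}. Hence $\pi_1(U)$ is abelian and generated by meridians.

Let $C':=C\setminus\{\Phi=0\}$. The equations $v_i^k\Phi=f_i$ define an unramified $(\ZZ/k\ZZ)^N$-cover $\mathcal V\ra U\times (C')^N$. A meridian of any component of $D_i$ has as monodromy the $i$-th generator. So $\mathcal V$ is connected, and we have an exact sequence
$$1\ra \mathcal K\ra\pi_1(\mathcal V)\ra\pi_1(C')^N\ra1.$$
Here $\mathcal K\subset\pi_1(U)$ is central. It is generated by the $k$-th powers of the meridians and by the quotients of two meridians of the same $D_i$.

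The sections $v_iu_0$, together with $H^0(L)$, define a quasi-finite morphism of $\mathcal V$ to a projective space. The part $S^\circ$ of $S$ lying over $U$ is the inverse image of the linear subspace $\{v_iu_0=h_i\}$. We may assume this subspace to be general, as a small change of the $h_i$ does not affect the topology of $S\ra C^N$. By the Lefschetz theorem for quasi-finite morphisms (\cite{GM}, II.1.2), $S^\circ$ is connected and $\pi_1(S^\circ)\cong\pi_1(\mathcal V)$.

We claim that $\mathcal K$ dies in $\pi_1(S)$. A small loop around a curve $\{v_i=0\}$ represents the $k$-th power of a meridian of $D_i$. At a node of $D_i$, the quotient of the two meridians is represented by a loop in a neighbourhood of an exceptional $A_{r-1}$ chain, and this neighbourhood is simply connected. Since every other component of $D_i$ meets $\Theta_i$ in nodes, the claim follows.

Finally, a small loop around a curve $\{w=0\}$ as in remark \ref{local} maps to a loop around the corresponding puncture of $C'$. Hence the surjection $\pi_1(S^\circ)\ra\pi_1(S)$ factors through $\pi_1(C)^N$, and this gives the inverse of the map induced by the projection.
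\end{proof}

\begin{cor}\label{h1}
$H^1(S,\QQ)$ restricts to zero on each irreducible curve of $S$ dominating some $\Ga_{ij}$.
\end{cor}

\begin{proof}
The functions $f_l/h_l^k$ are constant on $\Ga_{ij}$, so such a curve maps to a point of $C^N$.
\end{proof}

\section{The actions are not deformation equivalent}

\begin{lemma}\label{weier}
Consider a family of smooth curves of genus $2$ over a connected base, with continuous sections $x,y$ such that $3x+y-2K$ has order exactly $2$ in every fibre. If $x$ is a Weierstrass point in one fibre, then it is one in every fibre.
\end{lemma}

\begin{proof}
The condition is closed, so we have to show that it is open. Assume that $2x\equiv K$ in some fibre. Then $2y\equiv4K-6x\equiv K$. Moreover $x\neq y$, since $4x\equiv 2K$. So $x,y$ are distinct Weierstrass points, and no nonzero holomorphic $1$-form vanishes at both.

It follows that the map $(a,b)\mapsto 3a+b-2K$ to the Jacobian is a local isomorphism at $(x,y)$. It is therefore injective near this point in all nearby fibres as well.

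Extend the two Weierstrass points to sections $x',y'$ consisting of Weierstrass points. The two sections $3x+y-2K$ and $3x'+y'-2K$ are of order $2$ and agree in one fibre, so they agree nearby. Hence $(x,y)=(x',y')$ nearby.
\end{proof}

Let now $(S,G)$ be any pair such that $S/G$ is birational to a surface of general type. Let $Y$ be the minimal resolution of $S/G$, and let $p\colon Y\ra\bar Y$ be the morphism onto the minimal model. By an {\em exceptional divisor} $e$ we mean the total transform on $Y$ of the exceptional curve of one of the blow ups composing $p$. Let $\De\subset Y$ be the sum of the strict transforms of those branch curves of $S\ra S/G$ which are not contracted by $p$.

\begin{defin}
A {\em flag} is a pair $(R,e)$, where $R$ is a smooth component of $\De$ of genus $2$ and $e$ is an exceptional divisor with $e\cdot R=1$ and $e\cdot\De=4$. We denote by $\nu(S,G)$ the number of flags for which $e\cap R$ is a Weierstrass point of $R$.
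\end{defin}

\begin{prop}\label{nu}
Let $S=S(\dd,s)$, with $s$ holomorphic of type $\mu$. Then every pair which is deformation equivalent to $(S,G_i)$ has
$$\nu=k^N|G|^{N-1}\cdot\#\{j\mid\mu_{ij}=0\}.$$
\end{prop}

\begin{proof}
We begin with $(S,G_i)$ itself. The surface $\bar Y$ is described in proposition \ref{minimal}. The map $\bar Y\ra Q$ has degree $k^N|G|^{N-1}$ and is unramified over $\Ga_i$. It is a trivial covering over each $\Ga_{ij}$, since the functions $f_l/h_l^k$ are constant there.

By remark \ref{local}, $p(\De)$ is the inverse image of $D_i$. Its only components of geometric genus $2$ are the copies of the $\Ga_{ij}$. Along such a copy, $p(\De)$ has one ordinary quadruple point, over $x_{ij}$, and otherwise only nodes. All these points are blown up by $p$, because $V$ is singular above them. So each copy carries exactly one flag, and the formula holds for $(S,G_i)$.

Fix a flag $(R,e)$. Let $B,\La,\La',\La''\leq\De$ be the parts lying over $B_i,\La_i,\La_i',\La_i''$, and denote their images in $\bar Y$ by a bar. We have:
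\begin{enumerate}
\item[(a)] $\bar\La-\bar\La'$ and $2\bar B-4\bar\La-\bar\La''$ are zero in $H^2(\bar Y,\ZZ)$;
\item[(b)] the pull backs of $\bar B,\bar\La,\bar\La',\bar\La''$ to $R$ have degrees $4,2,2,0$, and $e\cdot B=3$;
\item[(c)] $R\cdot\La=0$, and no exceptional divisor has positive intersection with all three of $R,\La,\La'$;
\item[(d)] $H^1(Y,\QQ)\ra H^1(R,\QQ)$ is zero, by corollary \ref{h1}.
\end{enumerate}

Consider now a family of pairs over a disc. The action can be linearized locally in the family. So the surfaces $Y$ form a smooth family, in which the branch curves vary in a topologically locally trivial way.

Locally on the base, this family is an iterated blow up, along sections, of a smooth family of minimal surfaces. Indeed, $(-1)$-curves are stable under deformation and can be contracted simultaneously, and deformations of minimal surfaces of general type are minimal (\cite{iitaka}). Hence the exceptional divisors, and with them the flags, can be followed along the family.

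Properties (a)--(d) are topological. They therefore hold in every fibre of every chain of families starting at $(S,G_i)$. We draw their consequences in any such fibre.

None of $\bar B,\bar\La,\bar\La',\bar\La''$ contains $p(R)$, so they cut effective divisors on $R$. In particular $\bar\La''$ cuts the zero divisor. We have $p^*\bar B=B+\sum_{e'}(e'\cdot B)e'$, where the coefficients are nonnegative. So, by (b), $\bar B$ cuts a divisor $3x+y$, with $x=e\cap R$.

By (d) the map ${\rm Pic}^0(Y)\ra{\rm Pic}^0(R)$ is zero. Hence (a) yields
$$\bar\La|_R\equiv\bar\La'|_R,\qquad 2(3x+y)\equiv4\bar\La|_R.$$

The divisors $\bar\La|_R$ and $\bar\La'|_R$ have no common point. In fact, a point of $\bar Y$ lying on $p(R)$, $\bar\La$ and $\bar\La'$ would be blown up by $p$, since $R\cdot\La=0$. Its exceptional divisor would then contradict (c).

So these two divisors span a pencil of degree $2$, which must be the canonical pencil. We conclude that $2(3x+y-2K_R)\equiv0$ in every fibre. The class $3x+y-2K_R$ is nonzero for $(S,G_i)$, hence by continuity it is always nonzero. By lemma \ref{weier}, the contribution of each flag to $\nu$ is constant.
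\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of theorem \ref{main1}]
Choose $\mu$ with exactly $i$ zeros in the $i$-th row, for $1\leq i\leq N$, and let $S=S(\dd,s)$ with $s$ holomorphic of type $\mu$. By proposition \ref{minimal}, $S$ is minimal of general type. The actions of $G_1,\dots,G_N$ satisfy 1) by proposition \ref{conj}, and 2) by proposition \ref{nu}. If $C=\PP^1$, then $S$ is simply connected by proposition \ref{pi1}.
\end{proof}

\section{A criterion for topological conjugacy}

We recall the following result of Kreck (\cite{kreck}, theorems 2, 4 and 5; see also \cite{CS}, section 2.1). It is valid for topological $4$-manifolds by Freedman's theory \cite{FQ}.

\begin{theo}[Kreck]\label{kreck}
Let $M_0,M_1$ be compact connected $4$-manifolds with finite fundamental group and the same Euler number, endowed with normal $1$-smoothings in a normal $1$-type $\mathcal B$. Assume that their boundaries are identified as $\mathcal B$-manifolds, and that $M_0\cup-M_1$ is zero in $\Omega_4(\mathcal B)$. If $M_0$ has two copies of $S^2\times S^2$ as topological connected summands, then the identification extends to a homeomorphism which is compatible, up to homotopy, with the maps to $\mathcal B$.
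\end{theo}

Fix a character $\eta\colon G\ra\{\pm1\}$ and a subgroup $P\subset G$ of prime order. Fix also a compact simply connected complex surface $U_0$ with connected boundary, on which $P$ acts with a fixed point, and freely on the boundary. Let $U$ be a finite disjoint union of copies of $G\times_PU_0$.

\begin{prop}\label{top}
There is a number $C(G)$, depending only on $G$, with the following property. On a given projective surface $S$, the $G$-actions satisfying the conditions below fall into at most $C(G)$ topological conjugacy classes.
\begin{enumerate}
\item $S$ contains $U$ equivariantly and holomorphically, and the complement of $U$ is simply connected and has a free action.
\item $K_S\otimes\eta$ is the square of a $G$-line bundle which is equivariantly trivial on $U$.
\item $M:=(S\setminus{\rm int}\,U)/G$ contains the Milnor fibre of $x^2+y^3+z^7$.
\end{enumerate}
\end{prop}

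\begin{proof}
We have $\pi_1(M)=G$. Regard $\eta$ as a flat complex line bundle. The square root in (2) descends to $M$ and gives a spin structure on $TM\oplus\eta$. This is a normal $1$-smoothing in $\mathcal B=BSpin\times BG$, where the map to $BO$ is twisted by $\eta$.

The induced structure on $\partial U/G$ is the same for all the actions. Indeed, two square roots as in (2) differ on $U_0$ by an invariant unit. This unit has a square root, since $U_0$ is simply connected, and the square root is invariant, since $P$ has a fixed point.

The Euler number of $M$ is the same for all the actions. So is its signature, by the $G$-signature theorem and Novikov additivity. The Atiyah--Hirzebruch spectral sequence shows that the kernel of the signature on $\Omega_4(\mathcal B)$ is finite. Let $C(G)$ bound its order for all $\eta$. After fixing one action, with quotient $M_0$, we obtain at most $C(G)$ different classes $[M\cup-M_0]$.

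The Milnor fibre in (3) is simply connected, with intersection form $-E_8$ plus two hyperbolic planes. So it has two copies of $S^2\times S^2$ as topological summands (\cite{FQ}, 10.3). By theorem \ref{kreck}, two actions with the same class have quotients $M$ which are homeomorphic relative to the boundary, and the homeomorphism lifts to an isomorphism of the $G$-covers.

On a copy of $G\times_P\partial U_0$ this lift has the form $[g,u]\mapsto[gz,u]$, with $z$ centralizing $P$. It therefore extends equivariantly over $U$.
\end{proof}

\begin{rem}\label{invariant}
To distinguish actions differentiably we shall use the following invariant. Let $S$ be simply connected, minimal of general type, and of nonzero signature, and let $K_S=aH$ with $a$ a positive integer. Every diffeomorphism of $S$ preserves the orientation. Since $H^2(S,\ZZ)$ is torsion free, it preserves $\pm H$, by \cite{FM}.

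Assume that $H$ has a $G$-linearization. As $H^1(S,\ZZ)=0$, its linearizations as a topological line bundle differ from one another by characters of $G$. For each linearization, count the connected components of the non free locus along which the stabilizers act trivially on $H$. The maximum $\omega(S,G)$ of these numbers is an invariant of the differentiable conjugacy class of the action.
\end{rem}

\section{Topologically conjugate actions which are not differentiably conjugate}

Fix a subgroup $P\subset G$ of prime order $p$. We say that a fixed point of $P$ on a surface has {\em type $(1,-1)$} if the two characters of the tangent representation are nontrivial and inverse to each other.

\begin{lemma}\label{W}
For each $m$ there is a smooth simply connected projective $G$-variety $W$, with disjoint smooth subvarieties $F_1,\dots,F_m$ of codimension $2$, invariant divisors $E_1,\dots,E_m$, and an ample class $A$ pulled back from a very ample class on $W/G$, such that:
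\begin{enumerate}
\item the orbits $G\cdot F_a$ are disjoint, and each point of $F_a$ has stabilizer $P$, with normal representation of type $(1,-1)$;
\item the rest of the non free locus is closed and has codimension $\geq4$;
\item $P$ acts nontrivially on $\hol(E_b)|_{F_a}$ if and only if $a=b$, and this bundle is always numerically trivial;
\item the triples $(F_a,A|_{F_a},K_W|_{F_a})$ are all isomorphic, and $E_a\cdot A^{\dim W-1}$ does not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a point of $\PP(\CC[G]^2)$ with stabilizer $P$, and local coordinates diagonalizing the action of $P$. Consider a monomial valuation whose weights are positive integers, congruent modulo $p$ to the exponents of the characters. Then $P$ acts trivially on its residue field. So some smooth equivariant projective model contains a divisor whose general point has stabilizer $P$.

Cut this model by general very ample divisors pulled back from the quotient. By the theorems of Bertini and Lefschetz we obtain a smooth simply connected $G$-surface, containing a curve whose general point has stabilizer $P$.

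Let $T$ be the blow up of the orbits of $m$ general points of this curve, and let $e_a$ be the exceptional curve over the $a$-th point. There are two fixed points of $P$ on $e_a$. One lies on the fixed curve, and there $P$ acts trivially on $\hol(e_a)$. The other one, $z_a$, has type $(1,-1)$, and there $P$ acts faithfully on $\hol(e_a)$.

We modify $\hol_T\otimes\CC[G]$ along $e_a$, replacing it by $\bigoplus_\chi\hol(-n_\chi e_a)\otimes\CC[G]_\chi$. Here the $\CC[G]_\chi$ are the eigenspaces of $P$, and the numbers $0\leq n_\chi<p$ are chosen so that $P$ acts trivially on the fibre at $z_a$. Doing this equivariantly along all the curves $g(e_a)$, we get a $G$-bundle $\mathcal E$. At each point outside the orbits of the $z_a$, the stabilizer acts on the fibre of $\mathcal E$ as it does on $\CC[G]$.

Let $W:=\PP(\mathcal E^{\oplus4})$. Let $F_a$ be the fibre over $z_a$, and let $E_a$ be the inverse image of $G\cdot e_a$. Then (1)--(3) hold. For (4), take for $A$ a suitable multiple of $\hol_W(1)+n(A_0-\sum E_a)$, with $n\gg0$ and with $A_0$ a sufficiently ample invariant class on the surface before the blow up.
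\end{proof}

\begin{proof}[Proof of theorem \ref{main2}]
By proposition \ref{top} it suffices to construct, for every $N$, a surface with $N$ actions which satisfy the conditions of that proposition and have distinct invariants $\omega$. One then replaces $N$ by $N\cdot C(G)$.

Take $m>4N$. Let $\mathbf A$ be the sum of the pull backs of $A$ to $W^N$. Let $Z\subset W^N$ be a threefold cut out by general members of $|\mathbf A|$ pulled back from $(W/G)^N$. It is smooth and simply connected.

The threefold $Z$ misses the non free strata of codimension $\geq4$. So each nontrivial stabilizer in $G^N$ is conjugate to $P$ in one factor $G_i$, and it fixes a smooth curve of transversal type $(1,-1)$. In particular $K_Z$ descends to $Z/G^N$, and so does the $p$-th power of any linearized line bundle. Set
$$H:=d\mathbf A+\sum_{i=1}^N{\rm pr}_i^*\sum_{a=1}^i(E_{2a-1}-E_{2a}),\qquad d\gg0.$$
Then $2pH-K_Z$ is the pull back of a line bundle on $Z/G^N$ which is as ample as we wish. Let $S$ be the inverse image of a general member of the corresponding linear system.

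The surface $S$ is smooth and simply connected, and $K_S=2pH$ equivariantly, so $K_S$ is ample. Its signature $\frac13(p_1(Z)-S^2)\cdot S$ is negative for $d\gg0$. The non free points of $G_i$ on $S$ are isolated and of type $(1,-1)$.

The number of points of $S$ whose $i$-th coordinate lies in $F_a$ is an intersection number on $F_a\times W^{N-1}$. The divisors $E_b$ contribute nothing to it: in the $i$-th factor by (3) of lemma \ref{W}, and in the other factors by (4). Again by (4), it is therefore a number $n_0>0$ independent of $i$ and $a$.

So conditions (1) and (2) of proposition \ref{top} hold for all the $G_i$, with $U_0$ a ball, $\eta=1$, and square root $pH$. For condition (3), choose $S/G^N$ close to a member having a singularity $x^2+y^3+z^7=0$ at a point over which the action is free. The Milnor fibre is simply connected, so it lifts to $S/G_i$.

It remains to calculate $\omega$. For the given linearization of $H$, the stabilizers in $G_i$ act trivially exactly at the points over $G\cdot F_a$ with $a>2i$. Twisting by a character which is trivial on $P$ changes nothing. After twisting by any other character, only points with $a\leq2i$ can count. Since $m>4N$, we get
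$$\omega(S,G_i)=n_0\,[G:P]\,(m-2i),$$
and these numbers are distinct.
\end{proof}

\section{Involutions with fixed nodes}

Recall the local model of \cite{BC}, section 2. The involution $(u,v,w)\mapsto(-u,-v,-w)$ acts freely on $\{w^2=uv+t\}$ for $t\neq0$. On the minimal resolution of the fibre $t=0$ it fixes the exceptional curve pointwise. We show that the differentiable type of the resulting global action depends on where such nodes are acquired.

\begin{proof}[Proof of theorem \ref{main3}]
As before, it suffices to find for every $N$ involutions $\sigma_1,\dots,\sigma_N$ which satisfy 1) and the conditions of proposition \ref{top}, and which have distinct invariants $\omega$.

Let $\sigma$ act on $W:=(\PP^1)^3$ by $z\mapsto-z$ in each factor. It has eight fixed points. It acts on the fibre of $\hol(1,0,0)$ by $+1$ at four of them, and by $-1$ at the other four.

Let $A$ be pulled back from a very ample class on $W/\sigma$, and define $\mathbf A$ and the threefold $Z\subset W^N$ as in section 7. The group $\mathbf G=\langle\sigma_1,\dots,\sigma_N\rangle$ acts on $Z$. Its only nontrivial elements with fixed points are the $\sigma_i$, and their fixed points are isolated. Set
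$$H:=d\mathbf A+\sum_i{\rm pr}_i^*\hol(1,0,0),\qquad d\gg0.$$
Let $\eta$ be the character of $\mathbf G$ with $\eta(\sigma_i)=-1$ for all $i$. Then $(4H-K_Z)\otimes\eta$ descends to a line bundle on $Z/\mathbf G$ which is as ample as we wish.

Fix $m>2N$. Taking $A$ large enough, we can choose for each $i$ a union $\Sigma_i$ of $m$ $\mathbf G$-orbits of fixed points of $\sigma_i$, such that $\sigma_i$ acts on $H$ by $-1$ along exactly $i$ of these orbits. Let $X\subset Z$ be a general member of the invariant linear system passing through $\Sigma:=\bigcup\Sigma_i$.

The local equation of $X$ at a point of $\Sigma$ is even, with general quadratic part. So $X$ has there a node, with the action recalled above. It is smooth elsewhere and contains no other fixed points. As $K_X=4H$ is ample, $X$ is the canonical model of its minimal resolution $S$.

The surface $X$ deforms equivariantly to a general member of the invariant system. The family of all such general members, as $Z$ varies, is connected and is preserved by the permutations of the factors of $W^N$. This proves 1).

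For $d\gg0$ the invariant divisors through $\Sigma$ define a quasi-finite morphism on the simply connected manifold $Z\setminus\Sigma$. So $X\setminus\Sigma$ is simply connected, by \cite{GM}. Hence so are $S$ and the complement in $S$ of the fixed locus of $\sigma_i$. This fixed locus consists of the $2^{N-1}m$ exceptional curves over $\Sigma_i$.

Thus proposition \ref{top} applies, with $U_0$ a neighbourhood of an exceptional curve, and with $2H$ as the square root of $K_S\otimes\eta$. Condition (3) and the negativity of the signature are obtained as in section 7.

Finally, the two linearizations of $H=\frac14K_S$ give trivial action along $2^{N-1}(m-i)$, resp.\ $2^{N-1}i$, of the fixed curves. Therefore
$$\omega(S,\sigma_i)=2^{N-1}(m-i),$$
and these numbers are distinct.
\end{proof}

\end{document}
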